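# Computing the pair-angle distribution function with a uniform peak shape and no false angular peaks

Claude

*Autonomous unpublished manuscript*

## Abstract

The pair-angle distribution function (PADF) describes three- and four-atom structure and can be measured by fluctuation diffraction. The established calculation does not give quantitative peak heights near θ = 0, and it produces peaks at angles that are absent from the sample. We derive a transformation that removes both defects at finite resolution. It gives every peak the same angular shape and the correct weight, including at θ = 0. With harmonics up to order $L$ and non-negative radial windows, every maximum of a converged angular profile lies within $2\sqrt5/(L+2)$ of a true angle. No kernel of that order can guarantee less than $\pi/(L+2)$. Ewald sphere curvature is treated without matrix inversion, and we bound the error for a finite number of patterns with photon noise. The noise cost of curvature is at most exponential in the sample diameter, and we show that accurate linear methods cannot avoid exponential growth. All results are analytical.

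## 1. Introduction

Fluctuation scattering recovers structural information from many diffraction patterns of a sample whose orientation or local structure changes between exposures. Its central quantity is the angular intensity correlation function, whose Legendre coefficients are rotational invariants of the sample (Kam, 1977; Saldin et al., 2009). On a curved Ewald sphere these coefficients are usually found by fitting or solving a truncated linear system (Pande et al., 2018; Berberich et al., 2024). Kirian et al. (2011) analysed the noise in the correlation function, and Elser (2011) gave its real-space expansion and counted its modes at finite resolution.

For disordered materials, Martin (2017) showed that the correlation function can be transformed into the PADF, the distribution of two pair distances and the angle between the pairs. The *pypadf* package implements this transformation (Martin, Adams & Binns, 2023, 2024), and a further implementation is in development (Ophus et al., 2026).

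Martin et al. (2023) recovered two peak ratios of a hexagonal model as 0.95 and 0.27, against ideal values of 1 and 0.25. They also identified three problems. Their $\sin\theta$ factor suppresses peaks near θ = 0, and no reliable replacement was known. Truncation creates spurious angular structure, which they considered impossible to eliminate at practical resolutions. Convergence with the number of patterns was left for future work. We know of no later solution.

Several of our tools are classical. Designing the response of a linear inversion follows Backus & Gilbert (1968). Windows are standard in pair-distribution analysis (Lorch, 1969), as are positive kernels in moment problems (Weiße et al., 2006). Positivity alone does not prevent false peaks. The de la Vallée Poussin kernel creates no additional maxima (Pólya & Schoenberg, 1958), but its width is of order $L^{-1/2}$ rather than $L^{-1}$. The PADF has a further difficulty: truncation in $q$ acts differently on each harmonic, so it distorts any angular window that is applied afterwards.

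This paper provides i) an explicit continuation of the correlation function into the region hidden by Ewald curvature, ii) a characterisation of the radial windows that decouple radial from angular resolution, iii) an angular kernel that gives correct peak weights and excludes false peaks, and iv) an error bound for finite data. Appendix A gives the corresponding limits on linear methods.

## 2. Overview of the method

We assume kinematic scattering from a non-negative density, which may consist of point atoms. Each exposure sees an independent sample from a rotation-invariant ensemble. Let $\mathcal P$ be the sample's distribution of interatomic vectors (its Patterson measure), so that

$$I(\mathbf q)=\int\cos(2\pi\mathbf q\cdot\mathbf r)\,d\mathcal P(\mathbf r).$$

The illuminated sample has diameter at most $D$, and $I(0)\le Z$. Data are recorded at wavelength $\lambda$ for $q\le Q$. Scattering angles are at most 90°, so $\lambda Q\le\sqrt2$.

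The PADF is the non-negative measure $\Theta$ defined by

$$\int f\,d\Theta=\Big\langle\iint f(r,r',\theta)\,d\mathcal P(\mathbf r)\,d\mathcal P(\mathbf r')\Big\rangle, \tag{1}$$

where $\theta$ is the angle between $\mathbf r$ and $\mathbf r'$. For unit scatterers it counts pairs of interatomic vectors. Since $\mathcal P$ is even, $\Theta$ is invariant under $\theta\to\pi-\theta$. We read angles modulo $\pi$, so parallel and antiparallel vectors form a single peak.

Throughout, $L\ge2$ is even and $\operatorname{sinc}z=\sin z/z$.

### 2.1. The angular intensity correlation function

#### 2.1.1. Intensity correlations: mathematical details

Write $C(q,q',x)=\langle I(\mathbf q)I(\mathbf q')\rangle$, where $x=\hat{\mathbf q}\cdot\hat{\mathbf q}'$. Expanding both plane waves and averaging over rotations gives the standard relations (Kam, 1977; Martin, 2017)

$$C=\sum_{l\ \rm even}(2l+1)\,b_l(q,q')P_l(x),\qquad b_l=\int_0^1CP_l\,dx=\int j_l(2\pi qr)\,j_l(2\pi q'r')\,P_l(\cos\theta)\,d\Theta. \tag{2}$$

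Any weighted integral of $C$ therefore has the form $\int g\,d\Theta$. We call $g$ its *response*.

For detector points with azimuthal separation $\phi$,

$$x=s+t\cos\phi,\qquad s=\sin\alpha\sin\alpha',\qquad t=\cos\alpha\cos\alpha',$$

where $\sin\alpha=\lambda q/2$ and $\sin\alpha'=\lambda q'/2$. The 90° condition gives $s\le t$. The only part of $[0,1]$ that is not measured is thus $x>\cos(\alpha-\alpha')$. Define

$$\kappa=\big|\operatorname{artanh}(\lambda q/2)-\operatorname{artanh}(\lambda q'/2)\big|.$$

The addition formula for $\cosh$ gives $(1-s)/t=\cosh\kappa$. Also $|\alpha-\alpha'|\le\kappa$, so the unmeasured interval has length at most $\kappa^2/2$.

#### 2.1.2. Continuing the correlation function

Let $I_\nu(q)$ be the azimuthal Fourier coefficients of a pattern. The Fourier coefficients of the measured correlation are $C_\nu=\langle I_\nu(q)\overline{I_\nu(q')}\rangle$, which are real and even in $\nu$. Their Fourier series is a Chebyshev series in $(x-s)/t$, and it can be evaluated beyond the measured interval. Demanet & Townsend (2019) study this kind of extrapolation for general analytic functions.

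**Lemma 1.** *For $p\ge0$, set*

$$M=\big\lfloor2\pi D\min(q,q')\sinh(1+\kappa)+p\big\rfloor,\qquad C^M=\sum_{|\nu|\le M}C_\nu\,T_{|\nu|}\Big(\frac{x-s}{t}\Big), \tag{3}$$

*where $T_\nu$ is the Chebyshev polynomial. Then $|C-C^M|\le3.2\,Z^2e^{-p}$ for $0\le x\le1$.*

*Proof.* On a detector ring, $2\pi\mathbf q\cdot\mathbf r$ is a constant plus $z\cos(\phi-\phi_0)$, with $0\le z\le2\pi qD$. Shifting the Fourier integral by $\pm i\eta$ gives

$$|I_\nu(q)|\le Z\exp(2\pi qD\sinh\eta-|\nu|\eta)\qquad(\eta\ge0).$$

Use this on the smaller ring and $|I_\nu|\le Z$ on the other. Then

$$|C_\nu|\le Z^2\exp\big(2\pi D\min(q,q')\sinh\eta-|\nu|\eta\big).$$

Since $\eta$ is arbitrary, the untruncated series in (3) is entire in $x$. So is $C$, by (2) and $|j_l(z)|\le z^l/(2l+1)!!$. The two agree on the measured interval, and hence everywhere.

For $0\le x\le1$ the argument of $T_{|\nu|}$ lies in $[-1,\cosh\kappa]$, so $|T_{|\nu|}|\le e^{|\nu|\kappa}$. Taking $\eta=1+\kappa$ bounds the omitted terms by $2Z^2e^{-p}/(1-e^{-1})<3.2\,Z^2e^{-p}$. ∎

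In the flat limit $\lambda=0$, nothing is missing and no truncation is needed.

### 2.2. The pair-angle distribution function

#### 2.2.1. Decoupling radial and angular resolution

Define

$$K_l(r,r_0)=\int_0^Qj_l(2\pi qr)\,j_l(2\pi qr_0)\,q^2dq.$$

In continuous form, and up to radial scale factors, the established calculation at $(r_0,r_0',\theta_0)$ has the response

$$\sin\theta_0\sum_{l\le L,\ l\ \rm even}(2l+1)K_l(r,r_0)K_l(r',r_0')P_l(\cos\theta)P_l(\cos\theta_0).$$

This vanishes at $\theta_0=0$, and its radial factor changes with $l$. We will instead choose a different $q$-space filter for each $l$, so that all harmonics have the same radial factor.

Call a real function $R$ *$L$-admissible* if:

- it extends to an even entire function with $R(z)=O(z^L)$ at the origin;
- $|R(z)|\le c(1+|z|)^ke^{2\pi Q|\operatorname{Im}z|}$ for some $c$ and $k$;
- $\|R\|^2=4\pi\int_0^\infty R^2r^2dr$ is finite.

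Its spherical Bessel transforms, taken in the $L^2$ sense, are

$$\hat R_l(q)=4\pi\int_0^\infty R(r)\,j_l(2\pi qr)\,r^2dr.$$

**Theorem 1.** *Let $R_1,R_2$ be $L$-admissible, and let $G=\sum a_lP_l$ be an even polynomial of degree at most $L$. Put*

$$H(q,q',x)=\sum_{l\le L,\ l\ \rm even}a_l\,\hat R_{1,l}(q)\,\hat R_{2,l}(q')\,P_l(x). \tag{4}$$

*Then, exactly,*

$$16\pi^2\int_0^Q\!\!\int_0^Q\!\!\int_0^1HC\,q^2q'^2\,dx\,dq\,dq'=\int R_1(r)R_2(r')G(\cos\theta)\,d\Theta. \tag{5}$$

*Conversely, let $\mu$ be a finite signed measure on $q,q'\le Q$, $|x|\le1$. Suppose the response of $\int C\,d\mu$ is a non-zero product $R_1R_2G$, with $\|R_1\|$ and $\|R_2\|$ finite and $\deg G=L$. Then $R_1$ and $R_2$ are $L$-admissible.*

*Proof.* Let $R$ be admissible and let $Y_l$ be a spherical harmonic of even order $l\le L$. Write

$$R(r)Y_l(\hat{\mathbf r})=\frac{R(r)}{r^l}\cdot r^lY_l(\hat{\mathbf r}).$$

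The first factor is an entire function of $\mathbf r\cdot\mathbf r$ and the second is a polynomial. For $\mathbf z\in\mathbb C^3$,

$$2\big(\operatorname{Im}\sqrt{\mathbf z\cdot\mathbf z}\big)^2=|\mathbf z\cdot\mathbf z|-\operatorname{Re}(\mathbf z\cdot\mathbf z)\le2|\operatorname{Im}\mathbf z|^2.$$

The product is therefore entire and bounded by a polynomial times $e^{2\pi Q|\operatorname{Im}\mathbf z|}$. By the Paley–Wiener–Schwartz theorem, the Fourier transform of such a function is supported in $q\le Q$ (Hörmander, 1990, Theorem 7.3.1). Here that transform is $(-1)^{l/2}\hat R_l(q)Y_l(\hat{\mathbf q})$. Fourier inversion gives

$$R(r)=4\pi\int_0^Q\hat R_l(q)\,j_l(2\pi qr)\,q^2dq\qquad\text{for every even }l\le L. \tag{6}$$

On the left of (5), integrate over $x$ using (2). Then apply (6) to the integrals over $q$ and $q'$. This proves (5). The integrals can be interchanged because $\Theta$ is finite and $\hat R_lq^2$ is integrable on $[0,Q]$.

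For the converse, equate the coefficients of $P_L(\cos\theta)$ in the response:

$$a_LR_1(r)R_2(r')=(2L+1)\int j_L(2\pi qr)\,j_L(2\pi q'r')\,P_L(x)\,d\mu.$$

Fix $r'$ with $R_2(r')\ne0$. The function $j_L$ is even, entire, $O(z^L)$ at the origin and bounded by $e^{|\operatorname{Im}z|}$. Hence $R_1$ is admissible, and likewise $R_2$. ∎

#### 2.2.2. Choosing the radial window

The *sharp window* is $K_L(r,r_0)/K_L(r_0,r_0)$. By (6) with $l=L$ and the Cauchy–Schwarz inequality, it has the smallest norm among admissible windows with $R(r_0)=1$.

A *non-negative window* is $R(r)=S(r/r_0)$, where $n$ is a positive integer and

$$S(\xi)=\sin^{L-2}\!\Big(\frac{\pi\xi}{2}\Big)\Big[\frac{4\xi}{(1+\xi)^2}\Big]^2\operatorname{sinc}^4\frac{\pi n(\xi-1)}{2}. \tag{7}$$

The last two factors combine into a constant times $\xi^2\sin^4[\pi n(\xi-1)/2]/(\xi^2-1)^4$, which is even and entire. Thus $S$ vanishes to order at least $L$ at the origin and decays as $\xi^{-6}$. Its exponential type is $\pi(L-2)/2+2\pi n$, so $R$ is admissible whenever

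$$Qr_0\ge n+(L-2)/4. \tag{8}$$

We have $S(1)=1$ and $0\le S(\xi)\le\operatorname{sinc}^4[\pi n(\xi-1)/2]$ for $\xi\ge0$. For $|\xi-1|\ge2/n$, this bound is below 0.23%.

A *beamstop* of radius $Q_0$ can also be treated exactly. Take $R=r^Lg(r)$, where the three-dimensional Fourier transform of $g$ is smooth and supported in $Q_0\le q\le Q$. Then $RY_l$ is a polynomial times $g$, so every $\hat R_l$ in (4) vanishes below $Q_0$. Such a window has zero volume integral and must change sign.

#### 2.2.3. Replacing the sin θ factor

Put $m=L/2+2$ and define

$$A(\theta)=\frac{3}{(m^2-1)\sin^2\theta}\Big[1-\frac{\sin^2m\theta}{m^2\sin^2\theta}\Big]. \tag{9}$$

This is the third-order Cesàro kernel in the variable $2\theta$, scaled to unit height. The study of the shape of Cesàro means goes back to Fejér (1933). The property we need is convexity outside a narrow core.

**Lemma 2.** *$A$ is an even, $\pi$-periodic trigonometric polynomial of degree $L$, with $0\le A\le A(0)=1$. It is strictly convex on $[\theta_c,\pi-\theta_c]$, where*

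$$\theta_c=\arcsin\frac{\sqrt5}{m}\le\frac{2\sqrt5}{L+2}.$$

*Proof.* Fejér's identity $\sin^2m\theta/\sin^2\theta=\sum_{|j|<m}(m-|j|)\cos2j\theta$ gives

$$A(\theta)=\frac{12}{m^2(m^2-1)}\sum_{j=1}^{m-1}(m-j)\frac{\sin^2j\theta}{\sin^2\theta}.$$

The degree is $2(m-2)=L$. The bounds follow from $|\sin j\theta|\le j|\sin\theta|$ and $\sum(m-j)j^2=m^2(m^2-1)/12$.

Now $A$ is a positive multiple of $F=m^2\csc^2\theta-\sin^2m\theta\,\csc^4\theta$. Put $u=\cos\theta$, $v=\sin m\theta$ and $\sigma=m\sin\theta$. Differentiating twice gives

$$\frac{\sin^4\theta}{4m^2}F''=\Big(1-\frac{4v^2}{\sigma^2}\Big)u^2+\frac{4\cos m\theta}{\sigma}\,uv+\Big(1-\frac1{\sigma^2}\Big)v^2.$$

At fixed $\theta$, regard the right side as a quadratic form evaluated at $(u,v)$. Its determinant is

$$\Big(1-\frac{4v^2}{\sigma^2}\Big)\Big(1-\frac1{\sigma^2}\Big)-\frac{4(1-v^2)}{\sigma^2}=1-\frac5{\sigma^2}+\frac{4v^2}{\sigma^4}.$$

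For $\sigma^2\ge5$ this is non-negative and both diagonal entries are positive, so $F''\ge0$. The zeros of $F''$ are isolated, so the convexity is strict. Finally, $\theta_c\le\tan\theta_c=\sqrt5/\sqrt{m^2-5}\le\sqrt5/(m-1)$ for $m\ge3$. ∎

Take admissible windows with $R_1(r_0)=R_2(r_0')=1$, and choose

$$G(\cos\theta)=\tfrac12\big[A(\theta-\theta_0)+A(\theta+\theta_0)\big],\qquad a_l=(2l+1)\int_0^1GP_l\,dx. \tag{10}$$

This $G$ is an even polynomial of degree at most $L$. The coefficients $a_l$ take the place of $(2l+1)\sin\theta_0\,P_l(\cos\theta_0)$. We define the reconstructed PADF, $\tilde\Theta(r_0,r_0',\theta_0)$, as the left side of (5).

**Theorem 2.**

*(i) For every $\theta_0$, including $\theta_0=0$,*

$$\tilde\Theta(r_0,r_0',\theta_0)=\int R_1(r)R_2(r')\,A(\theta-\theta_0)\,d\Theta. \tag{11}$$

*A peak of weight $w$ at $(r_0,r_0',\theta_*)$ therefore contributes exactly $wA(\theta_0-\theta_*)$, which has height $w$.*

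*(ii) Suppose the rest of $\Theta$ consists of peaks of weights $w_i$ at $(r_i,r_i',\theta_i)$. With the windows (7),*

$$0\le\tilde\Theta(r_0,r_0',\theta_*)-w\le\sum_iw_i\,S\Big(\frac{r_i}{r_0}\Big)S\Big(\frac{r_i'}{r_0'}\Big)\min\Big\{1,\frac{3}{(m^2-1)\sin^2(\theta_i-\theta_*)}\Big\}.$$

*(iii) For any $\Theta$, suppose the measure $R_1R_2\,d\Theta$ is non-negative and non-zero. Then the profile $\theta_0\mapsto\tilde\Theta$ is non-negative. Each of its local maxima lies within $\theta_c$ of an angle in the support of that measure.*

*(iv) No non-constant, even, $\pi$-periodic kernel of degree at most $L$ confines the maxima in this way, for all angular distributions, to a distance smaller than $\pi/(L+2)$.*

*Proof.* (i) Apply Theorem 1. The symmetry $\theta\to\pi-\theta$ of $\Theta$ exchanges the two terms of $G$, so they have equal integrals.

(ii) This follows from (11), with $0\le A\le1$ and the bound on $A$ given by (9).

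(iii) Non-negativity follows from (11). Suppose $\theta_0$ is farther than $\theta_c$ from the angular support. By Lemma 2, every translate of $A$ in (11) is strictly convex on a common neighbourhood of $\theta_0$. Their integral is also strictly convex there, so it has no local maximum at $\theta_0$.

(iv) Let $B$ be such a kernel and let $0<\theta_1<\pi/(L+2)$. Consider the points

$$\tau+\frac{(2j+1)\pi}{L+2},\qquad j=0,\dots,L/2.$$

The sum of $B''$ over these points is zero, because $B''$ contains only the frequencies $2,4,\dots,L$. For small $\tau$ they all lie in $[\theta_1,\pi-\theta_1]$. If $B''$ were non-negative on that interval, it would vanish at these points for every small $\tau$, and $B$ would be constant.

Hence $B''(\theta_*)<0$ for some $\theta_*$ in the interval. Equal peaks at $\theta_*$ and $\pi-\theta_*$ give the profile $B(\theta_0-\theta_*)+B(\theta_0+\theta_*)$. At $\theta_0=0$ it has zero slope and negative curvature. This maximum is at least $\theta_1$ from both true angles. ∎

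The distance in (iii) is therefore within a factor $2\sqrt5/\pi<1.43$ of the best possible.

Part (i) holds for any even, $\pi$-periodic kernel of degree at most $L$ with unit height at the origin. This includes a sharply truncated cosine series, so the correction at θ = 0 by itself needs no angular smoothing. It also holds with a beamstop.

### 2.3. Convergence with the number of diffraction patterns

Label detector points by $k=(q,\phi)$, with $dk=q\,dq\,d\phi$. This measure is proportional to solid angle. Given the sample, photons form a Poisson process of intensity $\Phi(k)I(k)\,dk$. The known function $\Phi\ge\Phi_0>0$ includes fluence, polarisation and any common form factor.

With $M$ from (3) and $H$ from (4), define

$$h_\nu=\int_0^1H\,T_{|\nu|}\Big(\frac{x-s}{t}\Big)dx,\qquad W(k,k')=4qq'\sum_{|\nu|\le M}h_\nu\cos\nu(\phi-\phi').$$

For each pattern, form the sum over ordered pairs of distinct photons

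$$X=\sum_{a\ne b}\frac{W(k_a,k_b)}{\Phi(k_a)\Phi(k_b)}. \tag{12}$$

Using distinct photons is the usual way to remove shot-noise bias (see von Ardenne et al., 2018). Let $\bar X$ be the mean of $X$ over $N$ patterns, and put

$$\|f\|^2=\|R_1\|^2\|R_2\|^2\int_0^1G^2dx,\qquad V^2=\Big\langle\Big(\int I^2dk+\frac{2Z}{\Phi_0}\Big)^2\Big\rangle,$$

$$\Gamma=\sqrt\pi+\sup_{q,q'\le Q}\kappa\sqrt{M+\tfrac12}\;e^{M\kappa}.$$

**Theorem 3.** *The root-mean-square error satisfies*

$$\big\langle(\bar X-\tilde\Theta)^2\big\rangle^{1/2}\le\|f\|\Big(14\,Q^3Z^2e^{-p}+\frac{2Q\,\Gamma V}{\sqrt N}\Big). \tag{13}$$

*With $\kappa_0=\operatorname{artanh}(\lambda Q/2)$, the exponent in $\Gamma$ satisfies*

$$M\kappa\le\gamma\,\lambda DQ^2+p\kappa_0,\qquad\gamma=\frac\pi4\sinh(1+\kappa_0)\cosh^2\kappa_0. \tag{14}$$

*In the flat limit one may take $M=\infty$. The estimator is then unbiased, and $\Gamma=\sqrt\pi$ for any $D$.*

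*Proof. Bias.* The mean of $X$ is $\iint WC\,dk\,dk'$. Integrating over both azimuths gives the left side of (5) with $C^M$ in place of $C$. Legendre orthogonality and Plancherel's theorem give

$$16\pi^2\iiint H^2q^2q'^2\,dx\,dq\,dq'=\|f\|^2. \tag{15}$$

By Lemma 1 and Cauchy–Schwarz, the bias is at most $3.2\,Z^2e^{-p}(4\pi Q^3/3)\|f\|$. This is below the first term of (13).

*Norm of the weight.* Split $h_\nu$ into its integrals over the measured and unmeasured parts of $[0,1]$.

In the measured part, substitute $x=s+t\cos\phi$. The integral becomes $\int_0^\pi y(\phi)\cos\nu\phi\,d\phi$, where $y=Ht\sin\phi$ for $x\ge0$ and $y=0$ otherwise. By Parseval's identity, the sum of its squares over $\nu$ is at most $\pi\int_0^\pi y^2d\phi\le\pi\int_0^1H^2dx$.

The unmeasured part has length at most $\kappa^2/2$. Each of its $2M+1$ integrals therefore has square at most $\tfrac12\kappa^2e^{2M\kappa}\int_0^1H^2dx$.

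The triangle inequality gives $\sum h_\nu^2\le\Gamma^2\int_0^1H^2dx$. Using (15), the norm of $W$ in $L^2(dk\,dk')$ satisfies

$$\|W\|^2=64\pi^2\iint q^3q'^3\sum_\nu h_\nu^2\,dq\,dq'\le4Q^2\Gamma^2\|f\|^2.$$

*Variance.* We may symmetrise $W$, which leaves $X$ unchanged and does not increase $\|W\|$. The variance formula for a Poisson pair sum (Last & Penrose, 2017, ch. 12) gives

$$\operatorname{Var}(X\mid I)=4\int\Big(\int W(k,k')I(k')\,dk'\Big)^2\frac{I(k)}{\Phi(k)}\,dk+2\iint W^2\,\frac{I(k)I(k')}{\Phi(k)\Phi(k')}\,dk\,dk'.$$

Since $I\le Z$, this is at most $\|W\|^2(4\|I\|^2Z/\Phi_0+2Z^2/\Phi_0^2)$, where $\|I\|^2=\int I^2dk$. The squared conditional mean is at most $\|W\|^2\|I\|^4$. Adding and averaging gives $\operatorname{Var}X\le\|W\|^2V^2$. Independence of the patterns proves (13).

Finally, (14) follows from $\kappa\le\kappa_0$, $\kappa\le\tfrac12\lambda|q-q'|\cosh^2\kappa_0$ and $\min(q,q')\,|q-q'|\le Q^2/4$. In the flat limit there is no unmeasured part and no truncation error. ∎

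Choosing $p=\ln N/(2+2\kappa_0)$ gives an error of order $N^{-1/(2+2\kappa_0)}\sqrt{\ln N}$. At small scattering angles, $\kappa_0\ll1$ and $\gamma\approx0.92$. The exponential factor in $\Gamma$ is then moderate when $\lambda DQ^2\lesssim1$.

## 3. An example PADF calculation

The test object of Martin et al. (2023) can be solved in closed form. It is a regular hexagon of unit scatterers with side 15 nm, measured to $Q=0.25\ \mathrm{nm}^{-1}$.

Its non-zero interatomic vectors have lengths $r_1=15$, $r_2=15\sqrt3$ and $r_3=30$ nm. Each length occurs in six directions, with multiplicities 2, 2 and 1 respectively. At $r=r'=r_j$, the PADF therefore has equal weights $w_j$ at 0°, 60° and 120°, where

$$(w_1,w_2,w_3)=(48,48,12).$$

The whole PADF is invariant under a 60° shift in angle. By (11), the reconstructed values at 0° and 60° are exactly equal for any admissible radial windows.

To compare different radii, take $L=22$, the largest even integer below $2\pi Qr_1$. The Gram matrix $\mathsf K_{ij}=K_L(r_i,r_j)$ is invertible, because the functions $j_L(2\pi qr_i)$ are linearly independent. The admissible windows

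$$R^{(j)}(r)=\sum_i(\mathsf K^{-1})_{ji}\,K_L(r,r_i)$$

satisfy $R^{(j)}(r_i)=\delta_{ij}$ and vanish at $r=0$. Equation (11) becomes

$$\tilde\Theta(r_j,r_j,\theta_0)=w_j\big[A(\theta_0)+A(\theta_0-60^\circ)+A(\theta_0-120^\circ)\big].$$

Here $m=13$, so $A(60^\circ)=4/169$ and every peak has height $(177/169)\,w_j$. The common factor is the known overlap of neighbouring peaks, and it cancels from the ratios in Table 1. By Theorem 2(iii), no maximum lies more than 10° from a true angle.

**Table 1.** Peak-height ratios for the hexagon.

| Ratio | Ideal | Martin et al. (2023) | Equation (11) |
|---|---|---|---|
| 26 nm to 15 nm | 1 | 0.95 | 1 |
| 30 nm to 15 nm | 1/4 | 0.27 | 1/4 |
| 0° to 60° | 1 | not quantifiable | 1 |

The last column gives converged values, whereas the earlier values include sampling error from 1000 simulated patterns. Its first two entries use the three pair distances as prior information. The third entry needs no structural information.

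## 4. Conclusion and Future Work

At finite resolution, the PADF can be computed with an exactly separable response whose angular shape does not depend on position. This makes peak heights quantitative at θ = 0. With non-negative radial windows it also confines every angular maximum to a nearly optimal distance from a true angle. The calculation allows for Ewald curvature without a singular-value threshold, and it has an explicit convergence bound.

Excluding false peaks has a cost: the kernel (9) and the window (7) are broader than their sharply truncated counterparts. The guarantee concerns angular profiles of the converged reconstruction, so noise can still create maxima in finite data. With a beamstop, it holds only if the windows can be chosen non-negative at the distances present in the sample.

The bound (13) is a worst-case bound and may be pessimistic for thick samples with short-range order. It does not include detector gaps, pixel integration or dynamical scattering. These extensions, and tests on simulated and measured data, remain to be done.

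## Appendix A. Limits on linear reconstructions

### A1. Resolution

A response obtained from $q,q'\le Q$ is band-limited to $Q$ in each of $\mathbf r$ and $\mathbf r'$. If its modulus is at most 1, Bernstein's inequality bounds its gradient in either vector by $2\pi Q$ (Boas, 1954, ch. 11). Falling from 1 to 1/2 then requires a radial displacement of at least $1/(4\pi Q)$, or an angle of at least $1/[4\pi Q\min(r,r')]$.

Condition (8) allows $L$ of order $Q\min(r_0,r_0')$, with $n$ of order $Qr_0$ and $Qr_0'$ in the two windows. Our construction therefore attains both limits simultaneously, up to constant factors.

### A2. Ewald sphere curvature

We regard a response as a function of $\boldsymbol\xi=(\mathbf r,\mathbf r')\in\mathbb R^6$. The total variation $\|\mu\|$ of a weight is its worst-case amplification of uniformly bounded errors in $C$.

**Theorem 4.** *Let $\lambda>0$. Let $f\in L^1(\mathbb R^6)$ have $\hat f(\mathbf k_0)\ne0$ at a parallel pair $\mathbf k_0=(q\mathbf e,q'\mathbf e)$, where $|\mathbf e|=1$ and $0<q<q'\le Q$. Suppose that weights $\mu_D$ on the measured correlation function have responses $g_D$ with*

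$$\sup_{r,r'\le D}|g_D-f|=o(D^{-6})\qquad(D\to\infty).$$

*Then*

$$\liminf_{D\to\infty}\frac{\ln\|\mu_D\|}{D}\ge\frac{\lambda q(q'-q)}{20}.$$

*Proof.* Averaging over rotations and the signs of both scattering vectors gives

$$g_D(\boldsymbol\xi)=\int e^{2\pi i\mathbf k\cdot\boldsymbol\xi}\,d\tilde\mu_D(\mathbf k),\qquad\|\tilde\mu_D\|\le\|\mu_D\|.$$

The measure $\tilde\mu_D$ is supported on pairs with $|x|\le\cos(\alpha-\alpha')$.

Put $d=\lambda q(q'-q)/10$. For a pair within distance $d$ of $\mathbf k_0$, the angle between the two vectors is at most $\pi d/q<0.32\,\lambda(q'-q)$. For the same pair,

$$|\alpha-\alpha'|\ge\tfrac12\lambda(q'-q-2d)>0.35\,\lambda(q'-q).$$

So $\tilde\mu_D$ has no mass within distance $d$ of $\mathbf k_0$.

Let $a=e\sqrt6/(\pi d)$, and let $J$ be the largest even integer with $Ja/2\le D/\sqrt3$. Then $J\ge0.54\,dD-2$. Let $\beta$ be the $J$-fold convolution of the uniform probability density on $[-a/2,a/2]$, and set

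$$\chi(\boldsymbol\xi)=\prod_{i=1}^6\frac{\beta(\xi_i)}{\beta(0)}.$$

The function $\chi$ is supported in $r,r'\le D$. Since $\hat\beta(k)=\operatorname{sinc}^J(\pi ak)$ is non-negative and concentrates at zero, we have $0\le\chi\le1$ and $\chi\to1$ pointwise. Also $\beta(0)\ge1/(Ja)\ge1/(2D)$.

If $|\mathbf k|\ge d$, some coordinate has $\pi a|k_i|\ge e$, so $|\hat\chi(\mathbf k)|\le(2D)^6e^{-J}$. Therefore

$$\Big|\int g_D\,\chi\,e^{-2\pi i\mathbf k_0\cdot\boldsymbol\xi}\,d\boldsymbol\xi\Big|\le(2D)^6e^{-J}\|\mu_D\|.$$

By the accuracy assumption and dominated convergence, the left side tends to $|\hat f(\mathbf k_0)|>0$. Taking logarithms proves the theorem. ∎

Every non-zero, non-negative integrable response satisfies the hypothesis for some $q<q'$, because $\hat f(0)>0$ and $\hat f$ is continuous. This includes the responses built from (7) and (9). If $\hat f$ is non-zero at a parallel pair near $(Q/2,Q)$, the exponent is at least of order $\lambda DQ^2$.

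The weight $W$ achieves an exponent of this order. The proof of Lemma 1 applies to each single pair $(\mathbf r,\mathbf r')$ with $Z=1$. Taking $p=7\ln(QD)$ therefore gives the required accuracy, and (14) bounds the growth rate of the weight by $\gamma\lambda Q^2$.
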